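\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsthm,amsmath,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\title{Absence of negative ions in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how many electrons a nucleus of charge $Z$ can bind when the particles move in $\R^D$, with $D$ large, and interact through the potential $1/|x|$. For every $Z>0$ and all $D\ge D_0(Z)$, the $N$-body Schr\"odinger operator has a ground state if and only if $N<Z+1$. This holds for bosons and for fermions with any spin. The proof goes through the functional on Gram matrices that underlies the dimensional scaling method of quantum chemistry. We justify this functional, characterize when it has a minimizer, and prove two-sided bounds on its atomic radius and ionization energy which are uniform in $Z$. We also show that bosonic atoms are asymptotically neutral as $Z\to\infty$ in every fixed and sufficiently high dimension, in contrast with dimension three.
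\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A classical theorem of Zhislin~\cite{Zhislin} says that a nucleus of charge $Z$ binds $N$ electrons whenever $N<Z+1$. To find out how many more it can bind is known as the ionization problem. Ruskai~\cite{Ruskai} and Sigal~\cite{Sigal} showed that the maximal number $N_c$ is finite, and Lieb~\cite{Lieb84} obtained $N_c<2Z+1$ for any statistics. For fermions, $N_c/Z\to1$ as $Z\to\infty$~\cite{LSST,FS}; see~\cite{Nam} for an explicit bound. The \emph{ionization conjecture} states that $N_c-Z$ is bounded, and that the radius and the ionization energy of a neutral atom are of order one. It was proved in Hartree--Fock theory by Solovej~\cite{Solovej03}, and a proof for the Schr\"odinger operator is given in the recent preprint~\cite{OpenAI}. The sharp form, $N_c\le Z+1$ for every integer $Z$, is open; the case of helium is the subject of~\cite{Liang}. Bosonic electrons behave quite differently, since for them $N_c/Z$ tends to a number $t_c\approx1.21$~\cite{BL,Solovej90,Baumgartner}.

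In this paper we solve the ionization problem exactly, for each nuclear charge, when the dimension of space is large. We work with the Hamiltonian
\begin{equation}\label{eq:H}
H_N=\sum_{i=1}^N\Big(-\frac12\Delta_{x_i}-\frac Z{|x_i|}\Big)+\sum_{1\le i<j\le N}\frac1{|x_i-x_j|},\qquad x_i\in\R^D,
\end{equation}
and we denote its ground state energy by $E_D(N)$. The potential is $1/|x|$ in every dimension. This is the convention of \emph{dimensional scaling}, a method which goes back to Herrick and Stillinger~\cite{HS}, Witten~\cite{Witten} and Herschbach~\cite{Herschbach}, and in which atomic energies are computed by extrapolation from $D=\infty$.

The limit $D\to\infty$ is a mean-field limit in which the $D$ Cartesian coordinates play the role of the particles. Indeed, the potential only depends on the Gram matrix $(x_i\cdot x_j)$, which is a sum over these coordinates. A trial state in which they are independent and Gaussian leads to the functional
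\begin{equation}\label{eq:E}
\cE_N(G)=\frac12\Tr G^{-1}-\sum_{i=1}^N\frac Z{\sqrt{G_{ii}}}+\sum_{1\le i<j\le N}\frac1{\sqrt{G_{ii}+G_{jj}-2G_{ij}}}
\end{equation}
on real positive definite $N\times N$ matrices. Loeser~\cite{Loeser} studied its permutation-symmetric critical points. These are not always minimizers, and the breaking of symmetry, together with its relation to ionization, was investigated by Serra and Kais~\cite{SK}. A mathematical justification of the method for the hydrogen atom can be found in~\cite{CDLHS}. We know of no earlier result which decides, for general $N$, when~\eqref{eq:E} has a minimizer.

We prove that it has one exactly when $N<Z+1$, and we deduce that
$$\boxed{N_c(Z,D)=\lceil Z\rceil\qquad\text{for all }D\ge D_0(Z).}$$
Zhislin's condition is therefore necessary as well as sufficient. For integer $Z$ no negative ion exists, not even at the threshold of the essential spectrum. We also consider the two limits in the opposite order. For bosons in any \emph{fixed} dimension above an absolute constant $D_*$, we find that
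$$\boxed{\lim_{Z\to\infty}N_c(Z,D)/Z=1,}$$
so that the macroscopic excess charge discovered by Benguria and Lieb~\cite{BL} disappears.

These conclusions do not follow from a screening argument. When $D>3$ the function $1/|x|$ is strictly superharmonic. A spherical cloud then screens the nucleus \emph{less} than Newton's theorem would say, and a neutral atom attracts an additional electron already at first order. What prevents binding is the kinetic energy, and the two effects have to be compared uniformly in the number of electrons.

The results are stated in Section~\ref{sec:results}. Section~\ref{sec:minimizers} contains the main estimate, which concerns the minimizers of~\eqref{eq:E}. In Section~\ref{sec:localization} we construct a partition of unity that carries this estimate over to finite $D$, and Section~\ref{sec:Hartree} deals with Hartree theory. The theorems are proved in Section~\ref{sec:proofs}. Two auxiliary facts are collected in the appendices.

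\section{Main results}\label{sec:results}

\subsection{The model}

Throughout, $Z>0$ is real and $D\ge3$. The operator~\eqref{eq:H} is defined through its quadratic form, either on the bosonic space $\bigotimes_{\rm sym}^NL^2(\R^D)$ or on the fermionic space $\bigwedge^NL^2(\R^D;\mathbb C^q)$ with $q\ge1$. We put $E_D(N)=\inf{\rm spec}\,H_N$ and $E_D(0)=0$. By the HVZ theorem~\cite{CFKS}, we have $E_D(N)\le E_D(N-1)$, and $E_D(N)$ is an eigenvalue if the inequality is strict. We call $N_c(Z,D)$ the largest $N$ for which $E_D(N)$ is an eigenvalue. The charge seen by a distant electron is
$$Q:=Z-N+1 .$$

\subsection{The limiting functional}

We think of a matrix $G>0$ as the Gram matrix of linearly independent vectors $x_1,\dots,x_N$, and we write
$$r_i=|x_i|,\qquad r_{ij}=|x_i-x_j|,\qquad t_{ij}=\frac{x_i\cdot x_j}{r_ir_j}.$$
Let $e(N)=\inf_{G>0}\cE_N(G)$ and $e(0)=0$.

\begin{theorem}[The infinite-dimensional atom]\label{thm:limit}
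Let $Z>0$ and $N\ge1$.

\smallskip
\noindent$(i)$ \emph{(Convergence of the energy).} For bosons, and for fermions uniformly in $q$,
$$\lim_{D\to\infty}\frac{D^2}4E_D(N)=e(N).$$

\smallskip
\noindent$(ii)$ \emph{(Existence of minimizers).} The infimum $e(N)$ is attained if and only if $Q>0$. When $Q\le0$ we have $e(N)=e(N-1)$.

\smallskip
\noindent$(iii)$ \emph{(Radius and ionization energy).} If $Q>0$, then every minimizer satisfies
$$\frac1{250\,Q}\le\max_i r_i\le\frac1Q,$$
and we have
$$\frac{Q^2}2\le e(N-1)-e(N)\le\frac{(250\,Q)^2}2 .$$
\end{theorem}

A neutral atom has $Q=1$. Thus $(ii)$ and $(iii)$ give all three parts of the ionization conjecture for the functional~\eqref{eq:E}, the first one in an optimal form. No symmetry or uniqueness of the minimizers is assumed.

\subsection{Maximal ionization}

We now come to the central statement of the paper.

\begin{theorem}[Absence of negative ions]\label{thm:main}
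For every $Z>0$ there is a $D_0(Z)$ such that the following holds for all $D\ge D_0(Z)$, for bosons as well as for fermions with any $q$.

\smallskip
\noindent$(i)$ \emph{(Binding).} If $N<Z+1$, then $E_D(N)<E_D(N-1)$.

\smallskip
\noindent$(ii)$ \emph{(No binding).} If $N\ge Z+1$, then $E_D(N)=E_D(N-1)$, and this number is not an eigenvalue of $H_N$.

\smallskip
\noindent In particular, $N_c(Z,D)=\lceil Z\rceil$.
\end{theorem}

Part $(i)$ is Zhislin's theorem, and the new statement is $(ii)$. It is not a direct consequence of Theorem~\ref{thm:limit}, which would allow a binding energy of size $o(D^{-2})$. The delicate case is $Q=0$. There the instantaneous dipole of the neutral core creates a potential of order $|x|^{-2}$, just like the kinetic energy of the last electron.

\begin{remark}\it
Some condition on $D$ is needed, since ${\rm H}^-$ is bound in $\R^3$. Our $D_0(Z)$ comes from a compactness argument and is not explicit. We do not prove that it can be chosen independently of $Z$.
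\end{remark}

\subsection{Bosonic atoms in a fixed dimension}

To leading order in $Z$, we do have a statement in which the dimension is independent of the charge.

\begin{theorem}[Asymptotic neutrality for bosons]\label{thm:bosons}
There is an absolute constant $D_*$ such that, for bosons in any dimension $D\ge D_*$,
$$\lim_{Z\to\infty}\frac{N_c(Z,D)}Z=1 .$$
\end{theorem}

The reduction to Hartree theory follows the strategy of Benguria--Lieb~\cite{BL} and Solovej~\cite{Solovej90}. The new input is that the critical Hartree mass is exactly one (Proposition~\ref{prop:Hartree}).

\section{Bounds on minimizers of the limiting functional}\label{sec:minimizers}

This section is devoted to the following estimate.

\begin{proposition}[The outermost electron]\label{prop:key}
Let $G$ be a minimizer for $e(N)$, labelled so that $R:=r_1=\max_ir_i$. Then
\begin{equation}\label{eq:key}
Q\ge\frac1{40}\sum_{j=2}^N\frac{R\,r_j^2}{r_{1j}^3}.
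\end{equation}
In particular $Q>0$. Furthermore,
\begin{equation}\label{eq:radius}
\frac1{250\,Q}\le R\le\frac1Q\qquad\text{and}\qquad e(N-1)-e(N)\le\frac1{2R^2}.
\end{equation}
\end{proposition}

When $N=1$ the sum is empty and $Q=Z>0$. We begin with some facts which hold for every $G>0$. Let $K=G^{-1}$. The distance from $x_i$ to the span of the other vectors is $K_{ii}^{-1/2}$. Hence $K_{ii}\ge r_i^{-2}$ and
\begin{equation}\label{eq:coercive}
\cE_N(G)\ge\tfrac14\Tr K-NZ^2 .
\end{equation}
If we add to $N-1$ vectors an orthogonal vector of length $r$, then the energy changes by at most $1/(2r^2)-Q/r$. Optimizing over $r$ gives
\begin{equation}\label{eq:add}
e(N)\le e(N-1)-\tfrac12\max\{Q,0\}^2 .
\end{equation}
To each electron we attach the four numbers
$$a_i=r_i^2K_{ii},\qquad b_i=r_i^4(K^2)_{ii},\qquad\Phi_i=Z-\sum_{j\ne i}\frac{r_i}{r_{ij}},\qquad\sigma_i=\sum_{j\ne i}\frac{r_ir_j^2}{r_{ij}^3}.$$
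Note that $a_i\ge1$ and $b_i\ge a_i^2$. Let $G^{[i]}$ be the matrix $G$ without its $i$th row and column. Its inverse has the entries $K_{jl}-K_{ji}K_{il}/K_{ii}$, so that
\begin{equation}\label{eq:remove}
\cE_N(G)-\cE_{N-1}(G^{[i]})=\frac{b_i}{2a_ir_i^2}-\frac{\Phi_i}{r_i}.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
We first show that the electrons of a minimizer are almost orthogonal to each other. We then remove the outermost one, let its neighbours contract, and compare the result with a virial identity.

\subsubsection*{Step 1. The Euler--Lagrange equation}
The positive definite matrices form an open set. Differentiating~\eqref{eq:E} at the minimizer, we find
\begin{equation}\label{eq:EL}
(K^2)_{ij}=\frac1{r_{ij}^3}\quad(i\ne j),\qquad(K^2)_{ii}=\frac Z{r_i^3}-\sum_{j\ne i}\frac1{r_{ij}^3}.
\end{equation}
Together with $K=K^2G$, this yields
\begin{equation}\label{eq:ab}
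\frac{b_i}{r_i}=Z-\sum_{j\ne i}\frac{r_i^3}{r_{ij}^3},\qquad\frac{a_i}{r_i}=Z-\sum_{j\ne i}\frac{r_i(r_i^2-G_{ij})}{r_{ij}^3}.
\end{equation}
Since $r_i^2-2G_{ij}=r_{ij}^2-r_j^2$, it follows that
\begin{equation}\label{eq:identity}
2a_i-b_i=r_i(\Phi_i+\sigma_i).
\end{equation}
By~\eqref{eq:add} the left side of~\eqref{eq:remove} is nonpositive, which means that
\begin{equation}\label{eq:Phi}
r_i\Phi_i\ge\frac{b_i}{2a_i}.
\end{equation}
Consequently, for every $i$,
\begin{equation}\label{eq:theta}
r_i\sigma_i\le\theta_i:=2a_i-b_i-\frac{b_i}{2a_i}\le\frac32a_i-a_i^2\le\frac12 .
\end{equation}

\subsubsection*{Step 2. Bound on the angles}
Inequality~\eqref{eq:theta} says that $K^2$ is diagonally dominant with respect to the weights $r_j^2$. This has the following consequence, in which the constants do not depend on $N$ or $Z$.

\begin{lemma}[Almost orthogonality]\label{lem:angles}
For every $i$ we have
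$$a_i\le1.1\qquad\text{and}\qquad\sum_{j\ne i}t_{ij}^2\le0.09 .$$
\end{lemma}

\begin{proof}
For $z\in\R^N$ we use $2|z_iz_j|\le z_i^2r_j^2/r_i^2+z_j^2r_i^2/r_j^2$ and~\eqref{eq:theta} to get
$$\Big|\sum_{i\ne j}\frac{z_iz_j}{r_{ij}^3}\Big|\le\sum_i\frac{\sigma_i}{r_i^3}z_i^2\le\sum_i\frac{\theta_i}{r_i^4}z_i^2 .$$
We have $b_i-\theta_i\ge1/2$ and $b_i+\theta_i\le3a_i/2$. Let $\mathsf R={\rm diag}(r_i)$ and $\omega=(\frac32\max_ia_i)^{1/2}$. Then~\eqref{eq:EL} gives
$$\tfrac12\,\mathsf R^{-4}\le K^2\le\omega^2\,\mathsf R^{-4}.$$
The square root is operator monotone, and thus $2^{-1/2}\le\mathsf RK\mathsf R\le\omega$. Now $\mathsf RK\mathsf R$ is the inverse of the matrix $T=(t_{ij})$. Hence
\begin{equation}\label{eq:T}
\omega^{-1}\le T\le\sqrt2 .
\end{equation}
The matrix $(\sqrt2-T)(T-\omega^{-1})$ and its product with $T^{-1}$ are therefore nonnegative. We have $T_{ii}=1$ and $(T^{-1})_{ii}=a_i$, so their diagonal entries give
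$$\sum_{j\ne i}t_{ij}^2\le(\sqrt2-1)(1-\omega^{-1}),\qquad a_i\le\frac{1+(\sqrt2-1)\,\omega}{\sqrt2}.$$
Taking the maximum over $i$ in the second inequality, we obtain
$$\tfrac23\omega^2-(1-2^{-1/2})\,\omega-2^{-1/2}\le0 .$$
The left side has only one positive root and it is positive at $1.275$. Therefore $\omega<1.275$, which gives both bounds.
\end{proof}

\subsubsection*{Step 3. Removal of the outermost electron}
We drop the index from $a_1,b_1,\Phi_1,\sigma_1$. For $j\ge2$ we set
$$s_j=\frac{r_j}R\in(0,1],\qquad t_j=t_{1j}\in[-0.3,0.3],\qquad d_j=\frac{r_{1j}}R .$$
Then $d_j^2=1+s_j^2-2s_jt_j$ and $\sigma=\sum_js_j^2/d_j^3$. Let
$$J=\{j\ge2:\ s_j\ge1/2\ \text{ and }\ t_j<0\}.$$
The electrons in $J$ are far out and on the side opposite to $x_1$. Because of them, we need an improvement of~\eqref{eq:Phi}.

\begin{lemma}[Removal with relaxation]\label{lem:relax}
We have
\begin{equation}\label{eq:relax}
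2\Phi-\frac aR\ge\frac54\sum_{j\in J}|t_j|\,(s_j+|t_j|)\,\frac{s_j^2}{d_j^3}.
\end{equation}
\end{lemma}

\begin{proof}
If $J$ is empty, this follows from~\eqref{eq:Phi} and $b\ge a^2$. Otherwise, any $j\in J$ has $d_j^2/s_j^2\le6.2$ and $d_j^2\le2.6$, hence $d_j^3/s_j^2\le10$. Thus $\sigma\ge1/10$, and~\eqref{eq:theta} shows that $R\le5$.

Choose numbers $\eps_j\ge0$ which vanish for $j\notin J$, and let $G(\tau)$ be the Gram matrix of the vectors $x_j/(1+\tau\eps_j)$, for $0\le\tau\le1$. The angles do not change, and
$$K_{jl}(\tau)=(1+\tau\eps_j)(1+\tau\eps_l)K_{jl}.$$
In particular $a(\tau)=a$ and $b(\tau)\ge b$. Consider
$$F(\tau)=\cE_N(G(\tau))+\Phi(\tau)/R,$$
which is the energy without the potential terms that involve $x_1$. By~\eqref{eq:add} and~\eqref{eq:remove},
\begin{equation}\label{eq:F1}
e(N)\le e(N-1)\le F(1)-\frac b{2aR^2}.
\end{equation}
Since $G$ is a critical point,
$$F(0)=e(N)+\frac\Phi R,\qquad F'(0)=-\frac1R\sum_{j\in J}\eps_jf_j,\qquad f_j:=\frac{s_j(s_j+|t_j|)}{d_j^3}.$$

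Let us bound $F''$ from above. The kinetic term contributes $\sum_j\eps_j^2a_j/r_j^2$, and the nuclear attraction is affine in $\tau$. The repulsion between two electrons $j,l\ge2$ is
$$p(u,v)=(u^{-2}+v^{-2}-2t\,u^{-1}v^{-1})^{-1/2},$$
where $u=(1+\tau\eps_j)/r_j$, $v=(1+\tau\eps_l)/r_l$ and $t=t_{jl}$. Note that $p\le(1-t^2)^{-1/2}\min\{u,v\}$. With $m=p^2/(uv)$, a direct computation and $t^2\le0.09$ give
$$u^2\partial_u^2p=p\,\big(2tm-3(1-t^2)m^2\big)\le\frac{p\,t^2}{3(1-t^2)}\le0.4\,t^2\min\{u,v\}.$$
The function $p$ is homogeneous of degree one, and $u,v$ are affine and nondecreasing in $\tau$. Therefore
$$\frac{{\rm d}^2p}{{\rm d}\tau^2}=u^2\partial_u^2p\;\Big(\frac{\dot u}u-\frac{\dot v}v\Big)^2\le0.4\,t_{jl}^2\Big(\frac{\eps_j^2}{r_j}+\frac{\eps_l^2}{r_l}\Big).$$
Summing over the pairs, we conclude from Lemma~\ref{lem:angles} and $r_j\le5$ that
$$F''(\tau)\le\sum_{j\in J}\frac{\eps_j^2}{r_j^2}\,(1.1+0.036\,r_j)\le\frac{32}{25}\sum_{j\in J}\frac{\eps_j^2}{R^2s_j^2}.$$
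We insert Taylor's formula in~\eqref{eq:F1} and choose $\eps_j=\frac{25}{32}Rs_j^2f_j$. This gives
\begin{equation}\label{eq:gain1}
2\Phi\ge\frac b{aR}+\frac{25}{32}\,R\sum_{j\in J}s_j^2f_j^2 .
\end{equation}

Next, let $z=((T^{-1})_{j1})_{j\ge2}$. Since $r_j\le R$, we have
$$b-a^2=R^4\sum_{j\ge2}K_{1j}^2\ge|z|^2.$$
The first column of $TT^{-1}=1$ reads $T^{[1]}z=-a\,(t_j)_{j\ge2}$, and so~\eqref{eq:T} implies $2|z|^2\ge a^2\sum_jt_j^2$. Thus $b/a\ge a+\frac12\sum_jt_j^2$, and~\eqref{eq:gain1} becomes
$$2\Phi-\frac aR\ge\sum_{j\in J}\Big(\frac{t_j^2}{2R}+\frac{25}{32}Rs_j^2f_j^2\Big)\ge\frac54\sum_{j\in J}|t_j|\,s_jf_j .$$
This is~\eqref{eq:relax}.
\end{proof}

\subsubsection*{Step 4. Conclusion}
Define
$$\lambda_j=\frac{2d_j^3-3d_j^2+1}{s_j^2}=(s_j-2t_j)^2\,\frac{2d_j+1}{(d_j+1)^2},$$
where the second expression comes from $d_j^2-1=s_j(s_j-2t_j)$. Using~\eqref{eq:ab} and $1-s_jt_j=(1-s_j^2+d_j^2)/2$, we obtain the two identities
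\begin{align}
2\Phi-\frac aR&=Q-\frac12\sum_{j\ge2}(1-\lambda_j)\frac{s_j^2}{d_j^3},\label{eq:vir1}\\
3\Phi-\frac bR&=2Q+\sum_{j\ge2}\lambda_j\frac{s_j^2}{d_j^3}.\label{eq:vir2}
\end{align}
In both combinations the dipole term, which is linear in $s_j$, has cancelled. By Lemma~\ref{lem:relax} and~\eqref{eq:vir1},
\begin{equation}\label{eq:Qlambda}
Q\ge\frac12\sum_{j\ge2}(1-\lambda_j')\frac{s_j^2}{d_j^3},\qquad\lambda_j':=\lambda_j-\tfrac52\,|t_j|(s_j+|t_j|)\,\mathbf 1_{j\in J}.
\end{equation}
The factor $(2d+1)/(d+1)^2$ is at most $1$ for all $d>0$, and at most $3/4$ for $d\ge1$. There are three cases.
\begin{itemize}
\item If $d_j<1$, then $0<s_j<2t_j\le0.6$, so that $\lambda_j'\le0.36$.
\item If $d_j\ge1$ and $j\notin J$, then $0\le s_j-2t_j\le1.1$, so that $\lambda_j'\le0.91$.
\item If $j\in J$, then $d_j\ge1$ and $\lambda_j'\le\frac34s_j^2+\frac12|t_j|s_j+\frac12t_j^2\le0.945$.
\end{itemize}
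Hence $1-\lambda_j'\ge1/20$ for all $j$, and~\eqref{eq:Qlambda} gives $Q\ge\sigma/40$. This is~\eqref{eq:key}.

The same case distinction shows that $0\le\lambda_j\le\frac34(1.6)^2<2$. By~\eqref{eq:vir2} and~\eqref{eq:key}, we therefore have
$$2QR\le3R\Phi-b\le82\,QR .$$
On the other hand, \eqref{eq:identity}, \eqref{eq:Phi} and Lemma~\ref{lem:angles} yield
$$0.36\le b\Big(\frac3{2a}-1\Big)\le3R\Phi-b\le6a-4b\le2 .$$
This proves the bounds on $R$. Finally, by~\eqref{eq:remove}, \eqref{eq:identity} and~\eqref{eq:theta},
$$e(N-1)-e(N)\le\frac\Phi R-\frac b{2aR^2}\le\frac{\theta_1}{R^2}\le\frac1{2R^2},$$
and the proof of Proposition~\ref{prop:key} is complete.
\end{proof}

\section{Localization in configuration space}\label{sec:localization}

Let $n=\lceil Z\rceil$, so that $Q>0$ if and only if $N\le n$. In this section all constants may depend on $N$ and $Z$, but not on $D$.

\begin{lemma}[Minimizing sequences]\label{lem:sequences}
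Let $m=\min\{N,n\}$. Then $e(N)=e(m)$. For every minimizing sequence for $e(N)$ there are a subsequence and a set $I$ of $m$ indices with the following properties: the block $G_I$ converges to a minimizer for $e(m)$, and
$$r_i\to\infty,\qquad t_{ij}\to0\qquad\text{for all }i\notin I,\ j\in I.$$
\end{lemma}

\begin{proof}
By~\eqref{eq:coercive} we have $G\ge c>0$ along the sequence. After extraction, $r_i\to\infty$ for $i$ outside a set $I$, and $G_I$ converges to a positive definite matrix. Let $P$ be the Gram matrix of the projections of the $x_j$, $j\in I$, onto the span of the $x_i$, $i\notin I$. The Schur complement formula gives
$$(G^{-1})_I=(G_I-P)^{-1}\ge G_I^{-1}+G_I^{-1}PG_I^{-1}.$$
Dropping nonnegative terms, we get
$$e(N)+o(1)=\cE_N(G)\ge\cE_{|I|}(G_I)+c'\Tr P-o(1)$$
with $c'>0$. Since $e(|I|)\ge e(N)$, we deduce that $e(|I|)=e(N)$, that the limit of $G_I$ is a minimizer, and that $r_j^2t_{ij}^2\le P_{jj}\to0$. Proposition~\ref{prop:key} shows that $|I|\le m$. By~\eqref{eq:add} we have $e(k)>e(m)\ge e(N)$ for $k<m$. Hence $|I|=m$.
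\end{proof}

Assume now that $N>n$. Let $R=\max_ir_i$, let $S$ be the $n$th smallest of the $r_i$, and let
$$V_i=-\frac Z{r_i}+\sum_{j\ne i}\frac1{r_{ij}}$$
be the potential energy of the $i$th electron.

\begin{lemma}[Potential of a distant electron]\label{lem:far}
We always have $r_i^2V_i\ge-nS$. Moreover, there are $\delta,S_0>0$ such that $\cE_N(G)\le e(N)+\delta$ implies
$$S\le S_0\qquad\text{and}\qquad r_i^2V_i\ge-\tfrac14\quad\text{whenever }r_i\ge R/2 .$$
\end{lemma}

\begin{proof}
If $r_i\le S$, then $r_i^2V_i\ge-Zr_i\ge-nS$. If $r_i>S$, we keep only the repulsion by the $n$ innermost electrons. For each of them $1/r_{ij}\ge1/r_i-S/r_i^2$, and the first claim follows from $n\ge Z$.

If the second claim were false, there would be a minimizing sequence along which either $S\to\infty$, or $r_i^2V_i<-1/4$ for a fixed $i$ with $r_i\ge R/2$. We apply Lemma~\ref{lem:sequences}. Since $|I|=n<N$, the radius $S$ stays bounded and $R\to\infty$, so that $i\notin I$. The convexity of $y\mapsto y^{-1/2}$ then gives
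$$r_i^2V_i\ge\sum_{j\in I}r_i^2\Big(\frac1{r_{ij}}-\frac1{r_i}\Big)\ge\sum_{j\in I}\Big(r_jt_{ij}-\frac{r_j^2}{2r_i}\Big)\longrightarrow0,$$
a contradiction.
\end{proof}

For $D\ge N$ we regard all these quantities as functions of $X=(x_1,\dots,x_N)\in\R^{DN}$, through the Gram matrix $G(X)$, which is invertible almost everywhere. The next result is a variant of the Ruskai--Sigal partition of unity~\cite{Ruskai,Sigal}. The difference is that the central function $\chi_0$ does not have compact support. Its tail keeps a fraction of order $R^{-2}$ of the total energy, which is what is needed to control the dipole of the core.

\begin{proposition}[Partition of unity]\label{prop:partition}
Let $D\ge N>n$. There are Lipschitz functions $\chi_0>0$ and $\chi_1,\dots,\chi_N\ge0$ on $\R^{DN}$, with $\sum_{i=0}^N\chi_i^2=1$, such that $\chi_0$ is symmetric, $\chi_i$ is symmetric in the variables other than $x_i$, and almost everywhere
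\begin{gather}
\sum_{i=0}^N|\nabla\chi_i|^2\le C\chi_0^2,\label{eq:grad}\\
W:=\chi_0^2\,\big(\cE_N(G(X))-e(N)\big)+\sum_{i=1}^N\chi_i^2\Big(\frac1{2r_i^2}+V_i\Big)\ge c\,\chi_0^2 .\label{eq:W}
\end{gather}
The constants $c,C>0$ are independent of $D$.
\end{proposition}

\begin{proof}
Take $\delta,S_0$ from Lemma~\ref{lem:far} and put $L=\sqrt{8n/\delta}$. We define
$$\gamma=\frac\pi2\min\Big\{1,\frac{L\sqrt{1+S}}R\Big\},\qquad\chi_0=\sin\gamma,\qquad\chi_i=\frac{(2r_i-R)_+\,\cos\gamma}{\big(\sum_j(2r_j-R)_+^2\big)^{1/2}} .$$
Outside the set $\Omega=\{R>L\sqrt{1+S}\}$ we have $\chi_0=1$. On $\Omega$,
\begin{equation}\label{eq:chi0}
\frac{L\sqrt{1+S}}R\le\chi_0\le\frac\pi2\,\frac{L\sqrt{1+S}}R .
\end{equation}
The functions $r_i,R,S$ are $1$-Lipschitz and the denominator of $\chi_i$ is at least $R$. All the gradients are therefore bounded by $C/R$ on $\Omega$, which proves~\eqref{eq:grad}.

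We turn to~\eqref{eq:W}, and note that $r_i\ge R/2$ wherever $\chi_i\ne0$. Suppose first that $\cE_N-e(N)\ge\delta$. The sum over $i$ vanishes outside $\Omega$, and on $\Omega$ it is at least
$$-4nS/R^2\ge-4n\chi_0^2/L^2=-\delta\chi_0^2/2.$$
Hence $W\ge\delta\chi_0^2/2$.

Suppose next that $\cE_N-e(N)<\delta$. By Lemma~\ref{lem:far}, $S\le S_0$ and the sum over $i$ is at least $\cos^2\gamma/(4R^2)$. Let $R_0=2L\sqrt{1+S_0}$. On the set $R\le R_0$, the function $\cE_N-e(N)$ has a positive lower bound, because $R\to\infty$ along minimizing sequences. On the set $R>R_0$ we have $\gamma\le\pi/4$, so that $W\ge1/(8R^2)\ge c\chi_0^2$ by~\eqref{eq:chi0}.
\end{proof}

\section{Hartree theory in high dimensions}\label{sec:Hartree}

This section is independent of the two preceding ones. Let
$$\cE_{\rm H}(v)=\frac12\int_{\R^D}|\nabla v|^2-\int_{\R^D}\frac{v^2}{|x|}+\frac12\,\cC(v^2),\qquad\cC(\rho)=\iint\frac{\rho(x)\rho(y)}{|x-y|}\dd x\dd y .$$

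\begin{proposition}[Neutrality in Hartree theory]\label{prop:Hartree}
There is a $D_*$ such that, for $D\ge D_*$, the functional $\cE_{\rm H}$ has a unique minimizer $u$ among all nonnegative functions in $H^1(\R^D)$, and $\int u^2=1$.
\end{proposition}

Weighted versions of the equation and of the virial theorem have been used for ionization bounds in~\cite{Lieb84,Nam,LL}. Here we combine a virial identity with a second-order inequality, in such a way that the centrifugal term cancels.

\begin{proof}
We first minimize under the constraint $\int v^2\le1$. The standard arguments (see~\cite{Lieb81}) apply in any dimension $D\ge3$. A minimizer $u\ge0$ exists by weak lower semicontinuity, and it is nonzero because the infimum is negative. It is unique, hence radial, by strict convexity in $v^2$. It solves
$$(h+\mu)u=0,\qquad h=-\tfrac12\Delta+U,\qquad U=u^2*|x|^{-1}-|x|^{-1},$$
where $\mu\ge0$, and $\mu=0$ if $\int u^2<1$. As $u$ is a positive solution, $h+\mu\ge0$. By superharmonicity, $U\le-(1-\int u^2)/|x|$. If $\int u^2<1$, then $h$ would have negative spectrum, which is impossible. Thus $\int u^2=1$.

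It suffices to prove that $\mu=0$, since then for every $v$
$$\cE_{\rm H}(v)-\cE_{\rm H}(u)=\av{v,hv}+\tfrac12\,\cC(v^2-u^2)\ge\tfrac12\,\cC(v^2-u^2).$$
We assume that $\mu>0$ and $D\ge8$.

\subsubsection*{Step 1. Two moment relations}
Let $f(r)$ be the multiple of $r^{(D-1)/2}u(r)$ with $\int_0^\infty f^2=1$. Then
$$f''=\phi f,\qquad\phi=\frac\Lambda{r^2}+2U+2\mu,\qquad\Lambda=\frac{(D-1)(D-3)}4 .$$
The potential can be written as
\begin{equation}\label{eq:U}
U(r)=\frac1r\int_0^\infty g_D(s/r)f(s)^2\dd s,\qquad g_D(x)=\mathbb E\,(1+x^2-2xt)^{-1/2}-1,
\end{equation}
where $t$ is a coordinate of a uniformly distributed point of the unit sphere in $\R^D$. Let $\mathsf m=-r\partial_r$. By Lemma~\ref{lem:average}, $U$ is $C^2$ on $(0,\infty)$ and $|\mathsf m^jU|\le C/r$ for $j\le2$. The eigenfunction $u$ is bounded and, since $\mu>0$, it decays exponentially. By the equation, $r^jf^{(j)}$ is then $O(r^{(D-1)/2})$ at the origin and exponentially small at infinity, for $j\le3$. This justifies the integrations by parts below.

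We write $[\psi]=\int_0^\infty\psi f^2\dd r$. The function $y=f^2$ satisfies $y'''=4\phi y'+2\phi'y$. Integrating against $r^5$ gives the Kramers-type relation
\begin{equation}\label{eq:Kramers}
\big[r^4(10-\mathsf m)\phi\big]=30\,[r^2].
\end{equation}
Next, we test $-\partial_r^2+\phi\ge0$ on $w=r^3f'+\beta r^2f$, with $\beta\in\R$. We have
$$-w''+\phi w=-(6+4\beta)\,rf'-\big(r^2(6-\mathsf m)\phi+2\beta\big)f .$$
We multiply by $w$ and use $\int r^4f'^2=[6r^2-r^4\phi]$ and $\int\psi ff'=-\frac12[\psi']$. The result is
$$0\le\Big[r^4\Big(\tfrac12(5-\mathsf m)(6-\mathsf m)+6+\beta(\mathsf m-2)\Big)\phi\Big]+(4\beta^2-12\beta-36)\,[r^2].$$
Subtracting $3/2$ times~\eqref{eq:Kramers} and setting $B=2\beta-5$, we arrive at
\begin{equation}\label{eq:second}
\big[r^4(2-\mathsf m)(B-1+\mathsf m)\phi\big]\le2(B+2)^2\,[r^2].
\end{equation}

\subsubsection*{Step 2. Cancellation of the centrifugal term}
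Let $B\ge1$ and
$$\eps=\frac{2(B+2)^2}{8\Lambda-30}>0,\qquad p(m)=(2-m)(B-1+m)+\eps\,(10-m).$$
We add $\eps$ times~\eqref{eq:Kramers} to~\eqref{eq:second}. The term $\Lambda/r^2$ in $\phi$ contributes $p(2)\Lambda[r^2]=8\eps\Lambda[r^2]$, which is exactly the right side. The term $2\mu$ gives a nonnegative contribution, because $p(0)>0$. Hence $[r^4p(\mathsf m)U]\le0$. By~\eqref{eq:U}, this means that
\begin{equation}\label{eq:kD}
\iint r^3k_D(s/r)f(r)^2f(s)^2\dd r\dd s\le0,
\end{equation}
where, with $\vartheta=x\partial_x$,
$$k_D=p(1+\vartheta)\,g_D=\big((1-\vartheta)(B+\vartheta)+\eps(9-\vartheta)\big)g_D .$$

\subsubsection*{Step 3. Positivity of the symmetrized kernel}
Let $g_\infty(x)=(1+x^2)^{-1/2}-1$ and
$$k(x)=(1-\vartheta)g_\infty(x)=\frac{1+2x^2}{(1+x^2)^{3/2}}-1.$$
For $0<x\le1$ we have
$$k(x)+x^3k(1/x)=\frac{1+x^2+x^4}{\sqrt{1+x^2}}-1-x^3\ge c\,x^2$$
with an absolute constant $c>0$, because
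$$(1+x^2+x^4)^2-(1+x^2)(1+x^3)^2=x^2(1-x+x^2)^2 .$$
By Lemma~\ref{lem:average}, there is an absolute constant $C$ such that
$$|k_D(x)-Bk(x)|\le C\,(1+\eps+B/D)\min\{1,x^2\}\qquad\text{for all }x>0.$$
We fix $B\ge1$ with $cB>4C$, and then $D_*\ge8$ such that $\eps+B/D\le1$ for $D\ge D_*$. For such $D$,
$$k_D(x)+x^3k_D(1/x)\ge(cB-4C)\,x^2>0\qquad\text{on }(0,1].$$
After symmetrization in $r$ and $s$, this contradicts~\eqref{eq:kD}. Hence $\mu=0$.
\end{proof}

\section{Proof of the main theorems}\label{sec:proofs}

Let $H_N^\hbar$ be the operator~\eqref{eq:H} with $\Delta$ replaced by $\hbar^2\Delta$. By scaling, it is unitarily equivalent to $\hbar^{-2}H_N$. We denote its potential by $V$.

\subsection{Proof of Theorem~\ref{thm:limit}}

Part $(ii)$ follows from Proposition~\ref{prop:key} and Lemma~\ref{lem:sequences}, and part $(iii)$ from~\eqref{eq:radius} and~\eqref{eq:add}. It remains to prove $(i)$.

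\smallskip
\noindent\emph{Lower bound.} Let $D\ge N+2$. We fix the variables other than $x_i$ and apply Hardy's inequality in the orthogonal complement of their span, which has dimension $D-N+1$. This gives
$$-\Delta_{x_i}\ge\frac{(D-N-1)^2}4\,\big(G(X)^{-1}\big)_{ii}.$$
Therefore, for $\hbar=2/(D-N-1)$ and without any symmetry condition,
\begin{equation}\label{eq:Hardy}
-\frac{\hbar^2}2\Delta_{x_i}\ge\frac1{2r_i^2}\qquad\text{and}\qquad H_N^\hbar\ge\cE_N(G(X)).
\end{equation}
In particular $\frac14(D-N-1)^2E_D(N)\ge e(N)$.

\smallskip
\noindent\emph{Upper bound.} Let $\hbar=2/D$, fix $G>0$, and view $X$ as an $N\times D$ matrix. Let $A(X)$ be the determinant of its first $N$ columns, and let
$$\varphi(X)=\exp\big(-\tfrac D4\Tr(G^{-1}XX^{\mathsf T})\big).$$
The factor $A$ will take care of the statistics, at the price of a shift from $D$ to $D+2$, as in the interdimensional degeneracies of~\cite{HS}. Since $A$ is harmonic,
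\begin{equation}\label{eq:trial}
\av{A\varphi,H_N^\hbar A\varphi}=\int A^2\Big(\frac{\hbar^2}2|\nabla\varphi|^2+V\varphi^2\Big).
\end{equation}
We substitute $X=D^{-1/2}G^{1/2}Y$. The probability density proportional to $A^2\varphi^2$ becomes a multiple of $A(Y)^2e^{-|Y|^2/2}$. It is invariant under left multiplication by $O(N)$, and $A^2$ is homogeneous of degree two in each row. For every $z\in\R^N$, the variable $|\sum_iz_ix_i|^2$ is therefore distributed like $\av{z,Gz}\xi$, where $D\xi$ is chi-squared with $D+2$ degrees of freedom. As $\nabla\varphi=-\frac D2G^{-1}X\varphi$, the Rayleigh quotient of $A\varphi$ equals
$$\tfrac12\,\mathbb E[\xi]\Tr G^{-1}+\mathbb E[\xi^{-1/2}]\,V(G),$$
which tends to $\cE_N(G)$.

Finally, let $\tilde\varphi(X)^2$ be the sum of $\varphi^2$ over all permutations of the rows of $X$. Formula~\eqref{eq:trial} also holds for $\tilde\varphi$, and $|\nabla\tilde\varphi|^2$ is at most the corresponding sum of $|\nabla\varphi|^2$. Since $A^2$ and $V$ are symmetric, the Rayleigh quotient does not increase. We use $|A|\tilde\varphi$ for bosons, and $A\tilde\varphi$ with all spins equal for fermions. \qed

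\subsection{Proof of Theorem~\ref{thm:main}}

Part $(i)$ involves finitely many $N$, and it follows from Theorem~\ref{thm:limit}. For $N>2Z+1$, part $(ii)$ holds in every dimension, by Lemma~\ref{lem:Lieb} and the HVZ theorem. We may therefore fix $N$ with $Z+1\le N\le2Z+1$.

Let $\hbar=2/(D-N-1)$ and $\Sigma=\hbar^{-2}E_D(N-1)$. By Theorem~\ref{thm:limit},
$$\Sigma\longrightarrow e(N-1)=e(N)\qquad\text{as }D\to\infty,$$
uniformly in the statistics. Let $\Psi$ be a normalized vector in the form domain, and let $\chi_i$ be the functions of Proposition~\ref{prop:partition}. The IMS formula~\cite{CFKS} reads
$$\av{\Psi,H_N^\hbar\Psi}=\sum_{i=0}^N\av{\chi_i\Psi,H_N^\hbar\chi_i\Psi}-\frac{\hbar^2}2\sum_{i=0}^N\av{\Psi,|\nabla\chi_i|^2\Psi}.$$
For $i=0$ we use the second bound in~\eqref{eq:Hardy}. For $i\ge1$ we write
$$H_N^\hbar=H_{N-1}^\hbar-\frac{\hbar^2}2\Delta_{x_i}+V_i,$$
where $H_{N-1}^\hbar$ acts on the other variables. The function $\chi_i\Psi$ has the correct symmetry in those variables, so $H_{N-1}^\hbar$ is bounded below by $\Sigma$ on it. With the first bound in~\eqref{eq:Hardy}, and with~\eqref{eq:grad} and~\eqref{eq:W}, we obtain
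\begin{align*}
\av{\Psi,(H_N^\hbar-\Sigma)\Psi}&\ge\av{\Psi,W\Psi}+\big(e(N)-\Sigma-C\hbar^2\big)\|\chi_0\Psi\|^2\\
&\ge\big(c+e(N)-\Sigma-C\hbar^2\big)\|\chi_0\Psi\|^2 .
\end{align*}
For large $D$ the last constant is positive. Since $\chi_0>0$ everywhere, we conclude after rescaling that $\av{\Psi,H_N\Psi}>E_D(N-1)$ for every normalized $\Psi$. As $E_D(N)\le E_D(N-1)$, the two energies are equal and the infimum is not attained. \qed

\subsection{Proof of Theorem~\ref{thm:bosons}}

Let $D\ge D_*$ and let $u$ be as in Proposition~\ref{prop:Hartree}. The bosonic ground state energy equals the one without any symmetry condition. If we add an electron in a radial orbital, superharmonicity gives
$$E_D(N)\le E_D(N-1)+\inf{\rm spec}\big(-\tfrac12\Delta-Q/|x|\big).$$
The last term is negative when $Q>0$. Together with Lemma~\ref{lem:Lieb}, this shows that $N:=N_c(Z,D)$ satisfies $Z\le N\le3Z$ for $Z\ge1$.

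After a dilation, $Z^{-2}H_N$ becomes
$$\sum_{i=1}^N\Big(-\frac12\Delta_{x_i}-\frac1{|x_i|}\Big)+\frac1Z\sum_{i<j}\frac1{|x_i-x_j|}.$$
We write $\av{\,\cdot\,}$ for the expectation in a ground state of this operator, and we put $\nu=Z^{-1}\sum_i\delta_{x_i}$ and $\rho=\av\nu$.

\subsubsection*{Step 1. Convergence of the empirical measure}
The trial state $u^{\otimes\lfloor Z\rfloor}$ gives
$$Z^{-3}E_D(N)\le Z^{-3}E_D(\lfloor Z\rfloor)\le\cE_{\rm H}(u)+o(1).$$
Let $\cC_\eta$ be the quadratic form with kernel
$$(|x|^2+\eta^2)^{-1/2}=\int_0^\infty e^{-\tau(|x|^2+\eta^2)}\frac{{\rm d}\tau}{\sqrt{\pi\tau}} .$$
On finite signed measures, it is nonnegative and decreasing in $\eta$. By the Hoffmann-Ostenhof inequality~\cite{HO}, the kinetic energy is at least $\frac Z2\int|\nabla\sqrt\rho|^2$. For $0<\eta\le1$ we thus have
$$\frac{E_D(N)}{Z^3}\ge\frac12\int|\nabla\sqrt\rho|^2-\int\frac\rho{|x|}+\frac12\cC_\eta(\rho)+\frac12\av{\cC_1(\nu-\rho)}-\frac3{2Z\eta}.$$
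It follows that $\sqrt\rho$ is bounded in $H^1$. Let $v$ be its weak limit along a subsequence. Letting first $Z\to\infty$ and then $\eta\to0$, we find
$$\cE_{\rm H}(u)\ge\cE_{\rm H}(v)+\tfrac12\limsup\av{\cC_1(\nu-\rho)}.$$
By Proposition~\ref{prop:Hartree}, $v=u$. Hence $\rho\to u^2$ in $L^1_{\rm loc}$ and $\av{\cC_1(\nu-\rho)}\to0$. If $\widehat\psi\in C_c^\infty$, then $|\int\psi\dd(\nu-\rho)|^2\le C_\psi\,\cC_1(\nu-\rho)$ by the Cauchy--Schwarz inequality. Such functions are dense in $C_0(\R^D)$, and all masses are at most $3$. Therefore
\begin{equation}\label{eq:LLN}
\Big\langle\Big|\int\psi\dd\nu-\int\psi\,u^2\Big|\Big\rangle\to0\qquad\text{for every }\psi\in C_0(\R^D).
\end{equation}

\subsubsection*{Step 2. The exterior electrons}
Fix $0<\delta<1$, and choose $L\ge1/\delta$ such that $\int_{|x|<\delta L}u^2>1-\delta$. Let $\zeta$ be the cut-off function of Lemma~\ref{lem:Lieb}, and set
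$$M_{\rm in}=\nu(\{|x|<\delta L\}),\qquad M=\int\zeta^2\dd\nu .$$
By~\eqref{eq:LLN}, $\av{(1-\delta-M_{\rm in})_+}\to0$. If $|x_i|\ge L$ and $|x_j|<\delta L$, then $|x_i|/|x_i-x_j|\ge1-\delta$. For the other $j$ we insert the factor $\zeta(x_j)^2\le1$, symmetrize, and use $|x_i|+|x_j|\ge|x_i-x_j|$. In this way~\eqref{eq:Lieb-ext}, divided by $Z$, gives
$$\frac12\av{M^2-M/Z}\le\av{M\big(1-(1-\delta)M_{\rm in}\big)}+\frac6L .$$
We have $M\le3$ and $1-(1-\delta)M_{\rm in}\le2\delta+(1-\delta-M_{\rm in})_+$. Hence $\limsup\av{M^2}\le24\,\delta$, and
$$\limsup_{Z\to\infty}\frac NZ=\limsup_{Z\to\infty}\Big(\int(1-\zeta^2)\rho+\av M\Big)\le1+\sqrt{24\,\delta}.$$
Since $\delta$ is arbitrary, the theorem follows. \qed

\appendix

\section{Lieb's inequality in dimension $D$}

The following argument is that of Lieb~\cite{Lieb84}, who builds on an idea of Benguria. We include it to show that the dimension plays no role.

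\begin{lemma}[Lieb's inequality]\label{lem:Lieb}
Let $D\ge3$. If $E_D(N)$ is an eigenvalue of $H_N$, with normalized eigenvector $\Psi$, then $N\le2Z+1$. Moreover, for $L>0$ and $\zeta(x)=\min\{1,(|x|/L-1)_+\}$,
\begin{equation}\label{eq:Lieb-ext}
\sum_{i=1}^N\av{\Psi,\zeta(x_i)^2|x_i|V_i\,\Psi}\le\frac{2N}L .
\end{equation}
Inequality~\eqref{eq:Lieb-ext} remains true when all the potentials, in $H_N$ and in $V_i$, are multiplied by the same positive constant.
\end{lemma}

\begin{proof}
We test the eigenvalue equation against $g(x_i)^2\Psi$, with $g$ bounded. Since $H_{N-1}\ge E_D(N)$ in the other variables,
$$\tfrac12\|\nabla_{x_i}(g(x_i)\Psi)\|^2+\av{\Psi,g(x_i)^2V_i\Psi}\le\tfrac12\av{\Psi,|\nabla g(x_i)|^2\Psi}.$$
For $g^2=\min\{|x|,\ell\}$ we have $|\nabla g|^2\le g^2/(4|x|^2)$. By Hardy's inequality, $\av{\Psi,g(x_i)^2V_i\Psi}\le0$. We sum over $i$ and let $\ell\to\infty$, using monotone convergence for the attractive and the repulsive parts separately. The triangle inequality then gives $N(N-1)/2\le NZ$.

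For $g^2=\zeta^2\min\{|x|,\ell\}$ we have $|\nabla g|^2\le4/L$, and the same limit gives~\eqref{eq:Lieb-ext}. The size of the potentials was not used in this last step.
\end{proof}

\section{Spherical averages of the interaction}

Recall that $g_D$ is defined in~\eqref{eq:U}, that $g_\infty(x)=(1+x^2)^{-1/2}-1$, and that $\vartheta=x\partial_x$.

\begin{lemma}[Concentration on the equator]\label{lem:average}
For $D\ge8$ the function $g_D$ is $C^2$ on $(0,\infty)$. For $j=0,1,2$ we have, with an absolute constant $C$,
$$|\vartheta^jg_\infty(x)|\le C\min\{1,x^2\},\qquad|\vartheta^j(g_D-g_\infty)(x)|\le\frac CD\min\{1,x^2\}.$$
\end{lemma}

\begin{proof}
The first bound is immediate. Let $z=2x/(1+x^2)\le\min\{1,2x\}$. We expand $(1-tz)^{-1/2}$ in a power series. The odd moments of $t$ vanish, and so
$$g_D-g_\infty=\sum_{l\ge1}c_l\,\mathbb E[t^{2l}]\,\frac{z^{2l}}{\sqrt{1+x^2}},\qquad0<c_l\le1 .$$
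The first two $\vartheta$-derivatives of $\log z$ and of $\log(1+x^2)$ are bounded. Hence $|\vartheta^j(z^{2l}(1+x^2)^{-1/2})|\le Cl^2z^2$ for $j\le2$. Finally, $t$ has a density proportional to $(1-t^2)^{(D-3)/2}$ on $(-1,1)$, so that
$$\sum_{l\ge1}l^2\,\mathbb E[t^{2l}]\le2\,\mathbb E\Big[\frac{t^2}{(1-t^2)^3}\Big]=\frac{2(D-2)(D-4)}{(D-3)(D-5)(D-7)}\le\frac CD .$$
The series can therefore be differentiated twice term by term, and the second bound follows.
\end{proof}

\end{document}
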